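\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\RB}{\mathcal{R}}
\newcommand{\s}{\Sigma_{0,\infty}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the finite presentation of the universal\\ mapping class group of genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Funar and Kapoudjian that the
universal mapping class group of genus zero $\B$ has a finite presentation,
and we write one down on their four generators. The proof uses no simply
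connected complex. It shows directly that the relations turn any word into the
product of an element of Thompson's group $T$ and a framed braid.
\end{abstract}

\section{Introduction}

Funar and Kapoudjian (\cite{FK}) assembled the mapping class groups of all
holed spheres into one group $\B$. Its elements are the mapping classes of a
sphere minus a Cantor set which are rigid near infinity. It is an extension of
Thompson's group $V$ by an infinitely generated group, and yet they were able
to present it with finitely many generators and relations. Our purpose is to
obtain their result by elementary means.

\begin{theorem}\label{main}
The universal mapping class group of genus zero admits a finite presentation,
namely the one with $4$ generators and $25$ relations given in
Theorem~\ref{pres}.
\end{theorem}

\noindent
The earlier proofs make $\B$ act cocompactly on a simply connected complex. In
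\cite{FK} this complex is built in several stages from the Hatcher--Thurston
complex, the Brown--Stein complexes and the presentation of Thompson's group
$T$. That result is the base case for the higher genus groups of \cite{AF}.
Aramayona, Bux, Flechsig, Petrosyan and Wu (\cite{ABFPW}) later proved the
stronger statement that $\B$ is of type $F_\infty$, by means of a contractible
cube complex, discrete Morse theory and the connectivity of complexes of
subsurfaces. Domingo-Zubiaga (\cite{DZ}) has recently derived presentations
from such cube complexes. We do not address the higher finiteness properties.

\vspace{0.1cm}\noindent
The present argument runs as follows. Let $G$ be the group defined by our
relations. Every row $U$ of consecutive dyadic arcs which leaves a gap in the
circle determines a subgroup $R(U)\subset G$, a quotient of a framed braid
group. Up to factors in $T$, an element of $R(U)$ can be rewritten on any finer
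row (Lemma~\ref{refine}). Moreover, each generator can be written on a row
whose gap contains a prescribed point (Lemma~\ref{gap}). Therefore every
element of $G$ lies in some $T\cdot R(U)$, and such a product is trivial in
$\B$ only if both of its factors are. Besides basic surface topology, we rely
only on the standard generators of Thompson's group $F$ and on the
presentations of $T$ and of the framed braid groups.

\vspace{0.1cm}\noindent
Several ingredients come from earlier work. The generators, and the idea of
starting from the presentation of $T$, are those of \cite{FK}. Most of the
relations supported on three- and four-holed spheres appear there too, and go
back to Moore and Seiberg (\cite{MS}). The realization of $T$ by mapping
classes is from \cite{KS,FK}. Proving a presentation through a normal form is
the classical method for Thompson's groups (\cite{CFP}), and generators indexed
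by intervals are used in \cite{De1,BQ}. The closest precedent is the work of
Brin (\cite{Br1,Br2}) and Dehornoy (\cite{De2}) on the braided Thompson group:
Lemma~\ref{refine} is the framed version of their strand splitting (for framed
versions of that group, see \cite{Th,SW}). Those groups live on a disk. What is
added here is the passage from the disk to the sphere, which comes down to a
computation with three cosets.

\vspace{0.1cm}\noindent
Section 2 recalls the construction of $\B$. Section 3 states the presentation
and checks the relations, and Section 4 proves that they suffice.

\section{The construction}

Maps are composed from right to left, and homeomorphisms preserve the
orientation.

\subsection{The surface $\s$ and the group $\B$}

Glue copies of a regular right-angled hyperbolic hexagon along alternate sides,
following the infinite trivalent tree. The double of this planar surface along
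its boundary is $\s$. The original copy is the {\em visible side}, and its
boundary lines are the {\em seams}. The doubled hexagons form a decomposition
into pairs of pants. Each circle of the decomposition bounds two
{\em branches}, one on either side. Between two branches there is exactly one
isometry which respects the orientation, the pants and the visible side; it is
called {\em rigid}. A connected union of finitely many pants is
{\em admissible}.

\begin{definition}[\cite{FK}]
The group $\B$ consists of the isotopy classes of those homeomorphisms of $\s$
which send some admissible surface $S$ to an admissible surface and are rigid
on each branch complementary to $S$.
\end{definition}

\noindent
The surface $S$ can always be enlarged. In \cite{FK} a rigid map need only
respect the pants, the seams and the visible side. This gives the same mapping
classes, by the Alexander trick in each hexagon.

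Let $S^1=\R/\Z$. An interval $[k/2^m,(k+1)/2^m]$ with $m\geq1$ is
{\em standard}. Fix a circle of the decomposition and call its two branches
$\Sigma_{[0,1/2]}$ and $\Sigma_{[1/2,1]}$. Removing the first pair of pants
from a branch $\Sigma_I$ leaves two branches. We label them by the two halves
of $I$, in counterclockwise order around the visible side. The rigid map
$\Sigma_I\to\Sigma_J$ then acts on labels as the affine map $I\to J$, and the
ends of $\s$ are the nested sequences of labels. A {\em partition} will mean a
subdivision $P$ of $S^1$ into at least three standard intervals. The
corresponding branches are complementary to an admissible surface $S_P$, and
every sufficiently large admissible surface has this form. We put
\[
a=[0,\tfrac14],\quad b=[\tfrac14,\tfrac12],\quad c=[\tfrac12,\tfrac34],\quad
d=[\tfrac34,1],\qquad e=[0,\tfrac12],\quad \bar e=[\tfrac12,1].
\]
Let $S_0$ be the pair of pants of the partition $\{a,b,\bar e\}$, with its
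boundary circles numbered $1,2,3$ in this order.

\subsection{Thompson's group $T$}\label{secT}

The group $T$ consists of the homeomorphisms $g$ of $S^1$ which map the
intervals of some partition $P$ affinely onto those of a partition $Q$.
Equivalently, $g$ is piecewise affine with dyadic breakpoints, its slopes are
powers of $2$, and it preserves the dyadic points (\cite{CFP}).

Such a $g$ lifts to $\s$. Use the rigid maps $\Sigma_I\to\Sigma_{g(I)}$ for
$I\in P$, and complete them by the double of a homeomorphism between the
visible halves of $S_P$ and $S_Q$. These halves are polygons, so the lift is
unique up to isotopy. A lift for $P$ is also a lift for any finer partition.
We thus get a homomorphism $T\to\B$, and we denote $g$ and its lift by the same
letter.

Let $\alpha\in T$ be the rotation $a\to b\to c\to d\to a$, and let $\beta\in T$
map $a\to b\to\bar e\to a$ affinely. Set
\begin{equation}\label{words}
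\gamma=\alpha^2\beta\alpha^2,\quad \delta=\gamma^{-1}\beta\alpha^2,\quad
x=\beta\alpha\beta,\quad x_1=\alpha^2x\alpha^2,\quad x_2=\gamma^{-1}x\gamma .
\end{equation}
Then $\gamma$ maps $e\to c\to d\to e$, and $\delta$ maps $e$ onto
$[\frac34,\frac78]$, all affinely. The element $x$ is the identity on $\bar e$,
and it sends the subdivision $0,\frac14,\frac38,\frac12$ of $e$ to
$0,\frac18,\frac14,\frac12$. Its conjugates $x_1$ and $x_2$ are the rescaled
copies of $x$ on $\bar e$ and on $d$.

For an interval $J$, let $F_J\subset T$ be the subgroup of elements which are
the identity outside $J$. We use two classical facts.
\begin{itemize}
\item The group $F_{\bar e}$ is a rescaled copy of Thompson's group $F$, and it
is generated by $x_1,x_2$, which are the standard generators (\cite[\S2]{CFP}).
\item The group $T$ is generated by $\alpha,\beta$, with the defining relations
(\cite{LS})
\begin{equation}\label{relT}
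\alpha^4=\beta^3=(\beta\alpha)^5=[x,x_1]=[x,x_2]=1 .
\end{equation}
\end{itemize}

\subsection{Chains of arcs}

\begin{definition}
\begin{enumerate}
\item An {\em arc} is an increasing piecewise affine embedding
$u:[0,1]\to S^1$ such that $u(0)$ and the breakpoints are dyadic and the slopes
are powers of $2$. A standard interval is viewed as an arc through its affine
parametrization. The {\em halves} of $u$ are the arcs $u'(s)=u(s/2)$ and
$u''(s)=u((1+s)/2)$.
\item A {\em chain} is a sequence of arcs $U=(u_1,\dots,u_n)$, $n\geq2$, whose
images subdivide, in this order, a closed interval $|U|\neq S^1$. The closure
of $S^1\setminus|U|$ is the {\em gap} of $U$. If $(u,v)$ is a chain, $uv$
denotes the arc whose halves are $u$ and $v$.
\item A {\em refinement} of $U$ is obtained by repeatedly replacing an arc by
its two halves.
\item A chain is {\em standard} if its arcs and its gap are standard intervals.
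\end{enumerate}
\end{definition}

\noindent
The group $T$ acts on arcs and chains by composition, compatibly with the
operations $u'$, $u''$ and $uv$. Every closed interval $J\ne S^1$ with distinct
dyadic endpoints is the image of an arc: cut $J$ and $[0,1]$ into the same
number of standard intervals.

\begin{lemma}\label{chains}
\begin{enumerate}
\item The group $T$ is transitive on arcs, and on chains of a given length. If
$U$ and $V$ have the same length and $|U|=|V|=J$, then a unique element of
$F_J$ sends $U$ to $V$.
\item Any two chains with $|U|=|V|$ have a common refinement.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Parametrize the gaps by arcs $u_0$ and $v_0$, taking $u_0=v_0$ if the gaps
agree, and glue the maps $v_iu_i^{-1}$ for $0\leq i\leq n$. This works for
single arcs as well. Uniqueness is clear.

2. After enough halvings, all the arcs of both chains are standard intervals.
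Halve further until these intervals all have the same length.
\end{proof}

\subsection{Framed braids in $\B$}

Let $D_n$, $n\geq2$, be a round disk with $n$ equal round holes, all centered
on the real axis. Let $\RB_n$ be the mapping class group of the homeomorphisms
of $D_n$ which fix the outer circle pointwise and permute the other circles by
translations. This is the {\em framed braid group} $\Z^n\rtimes B_n$ (see
\cite{KoS}, and \cite[\S3.6 and Chapter 9]{FM}). Let $\tau_i$ be the right Dehn
twist around the $i$th hole. Let $\sigma_i$ exchange the holes $i$ and $i+1$
counterclockwise, without rotating them. By Artin's presentation of $B_n$,
these elements generate $\RB_n$ with the defining relations
\begin{gather}
[\tau_i,\tau_j]=1,\qquad [\sigma_i,\tau_j]=1\ \ (j\neq i,i+1),\qquad
[\sigma_i,\sigma_j]=1\ \ (|i-j|\geq2),\label{fb1}\\
\sigma_i\tau_i=\tau_{i+1}\sigma_i,\qquad
\sigma_i\tau_{i+1}=\tau_i\sigma_i,\label{fb2}\\
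\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}.\label{fb3}
\end{gather}

A standard chain $U$ of length $n$, together with its gap, is a partition $P$.
Identify $S_P$ with $D_n$ so that the gap gives the outer circle, $u_i$ gives
the $i$th hole, the seams lie on the real axis, and rigid maps between holes
become translations. Rigid extension then defines a homomorphism
\[ \iota_U:\RB_n\to\B . \]
Define the {\em braiding} $\pi=\iota_{(a,b)}(\sigma_1)$, and let $t$ be the
right Dehn twist along $\partial\Sigma_e$, which is the circle $3$ of $S_0$.

\begin{lemma}\label{geom}
\begin{enumerate}
\item Every element of $\B$ has the form $g\,\iota_U(r)$, with $g\in T$, $U$ a
standard chain of some length $n$, and $r\in\RB_n$.
\item If such a product is trivial in $\B$, then $g=1$ in $T$ and $r=1$ in
$\RB_n$.
\item Let $U$ be standard and $g\in T$. If $g(e)=u_i$, then
$gtg^{-1}=\iota_U(\tau_i)$. If $g(e)=u_iu_{i+1}$, then
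$g\pi g^{-1}=\iota_U(\sigma_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $\varphi$ send $S_P$ to $S_Q$ and be rigid outside $S_P$. Pick $I\in P$,
and write $\varphi(\Sigma_I)=\Sigma_J$. Since $P$ and $Q$ have the same size,
some $g\in T$ sends $P$ to $Q$ and $I$ to $J$. Then $g^{-1}\varphi$ preserves
$S_P$, is rigid outside it, and is the identity on $\Sigma_I$. So it lies in
the image of $\iota_U$, where $U$ consists of the other intervals of $P$.

2. The elements $g^{-1}$ and $\iota_U(r)$ act in the same way on the ends.
Hence $g^{-1}$ is the identity on the gap and permutes the $u_i$ by affine
maps. As it preserves the cyclic order, the permutation is trivial. Thus $g=1$,
and $r$ fixes $\partial D_n$ pointwise. Now fill in all the ends of $\s$ except
two in each of the $n+1$ complementary branches. Since $\iota_U(r)=1$, the
class $r$ becomes trivial when every boundary circle of $D_n$ is capped by a
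twice-punctured disk. Such a capping is injective on mapping class groups
(\cite[Theorem 3.18]{FM}), so $r=1$.

3. In the first case the lift of $g$ sends $\partial\Sigma_e$ to the $i$th
hole. In the second case it sends $\Sigma_a,\Sigma_b$ rigidly to
$\Sigma_{u_i},\Sigma_{u_{i+1}}$, and it preserves the seams and the visible
side. Up to isotopy, it therefore identifies $S_0$ with a regular neighborhood
of the holes $i,i+1$ and the real segment between them, respecting the real
axis. This carries $\pi$ to $\sigma_i$.
\end{proof}

\section{Generators and relations for $\B$}

\subsection{The presentation}

We keep the abbreviations (\ref{words}), and we add
\[ t_1=\beta t\beta^{-1},\qquad t_2=\beta^{-1}t\beta,\qquad
\tilde\pi=\alpha\pi\alpha^{-1}. \]

\begin{theorem}\label{pres}
The elements $\alpha,\beta,\pi,t$ generate $\B$, and the following is a
complete set of relations. The letters $y$ and $z$ range over $\{\pi,t\}$.
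\begin{enumerate}
\item The five relations (\ref{relT}) of $T$.
\item Invariance relations: $[y,x_1]=[y,x_2]=1$ and $[t,\alpha^2]=1$.
\item Braid relations.
\begin{enumerate}
\item $[y,\gamma z\gamma^{-1}]=[y,\delta z\delta^{-1}]=1$
\item $\pi t_1=t_2\pi$ and $\pi t_2=t_1\pi$
\item $\pi\tilde\pi\pi=\tilde\pi\pi\tilde\pi$
\end{enumerate}
\item Splitting relations.
\begin{enumerate}
\item $t=\pi^2t_1t_2$
\item $(\beta\pi^{\eps})^2=(\alpha\pi^{\eps})^3$ for $\eps=\pm1$
\end{enumerate}
\item The sphere relation: $(\beta\pi)^2=t_2^{-1}$.
\end{enumerate}
\end{theorem}

\subsection{The relations in terms of arcs}

Consider any group with elements $\alpha,\beta,\pi,t$ satisfying relations 1
and 2. By relations 1 it receives a homomorphism from $T$, which we omit from
the notation. By relations 2, both $\pi$ and $t$ commute with $F_{\bar e}$, the
stabilizer of the arc $e$. So for an arc $u=g(e)$, $g\in T$, the elements
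\[ \pi_u=g\pi g^{-1},\qquad t_u=gtg^{-1} \]
depend only on $u$. They satisfy
\begin{equation}\label{equiv}
h\pi_uh^{-1}=\pi_{h(u)},\qquad ht_uh^{-1}=t_{h(u)}\qquad (h\in T).
\end{equation}
We have $\pi_{ab}=\pi$ and $\pi_{bc}=\tilde\pi$. Since $[t,\alpha^2]=1$, we
also have $t_{\bar e}=t$, and hence $t_a=t_1$ and $t_b=t_2$.

\begin{lemma}\label{dict}
In such a group:
\begin{enumerate}
\item[(i)] Relations 3 hold if and only if, for every chain $U$, the elements
$\sigma_i=\pi_{u_iu_{i+1}}$ and $\tau_i=t_{u_i}$ satisfy
(\ref{fb1})--(\ref{fb3}).
\item[(ii)] Relation 4(a) holds if and only if, for every arc $u$,
\begin{equation}\label{split1}
t_u=\pi_u^2\,t_{u'}\,t_{u''}.
\end{equation}
\item[(iii)] Relations 4(b) hold if and only if, for every chain $(u,v)$,
\begin{equation}\label{split2}
\pi_{uv}^{\eps}=f\,\pi_{u}^{\eps}\,\pi_{u''v}^{\eps}\qquad(\eps=\pm1),
\end{equation}
where $f\in T$ sends $(u',u'',v)$ to $(u,v',v'')$ and is the identity on the
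gap.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{equiv}) and Lemma~\ref{chains}, an identity attached to a chain holds
for all chains of that length as soon as it holds for one of them.

(i) Taken over all $U$, the relations (\ref{fb1}) say that $[y_u,z_v]=1$
whenever $(u,v)$ is a chain, or $(u,w,v)$ is a chain for some $w$. For the
chains $(e,c)$ and $(e,c,d')$ this is 3(a), because $c=\gamma(e)$ and
$d'=\delta(e)$. Next, (\ref{fb2}) for $(a,b)$ is 3(b), and (\ref{fb3}) for
$(a,b,c)$ is 3(c).

(ii) Take $u=e$.

(iii) Take $(u,v)=(e,c)$. The element $\alpha^2\beta^{-1}$ sends $(a,b)$ to
$(e,c)$. The element $\alpha^2\beta\alpha$ sends $a,b,c,d$ to $e,c',c'',d$, so
it is $f$. Thus (\ref{split2}) reads
\[ \alpha^2\beta^{-1}\pi^{\eps}\beta\alpha^2=
\alpha^2\beta\alpha\cdot\pi^{\eps}\cdot\alpha\pi^{\eps}\alpha^{-1}. \]
Multiplying by $\beta^{-1}\alpha^2$ on the left and by $\alpha^2\pi^{\eps}$ on
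the right turns this into 4(b).
\end{proof}

\subsection{The relations hold in $\B$}\label{hold}

{\em Relations 1} hold because $T\to\B$ is a homomorphism.

\vspace{0.1cm}\noindent
{\em Relations 2.} The classes $\pi$ and $t$ have representatives supported in
$\Sigma_e$, while $x_1$ and $x_2$ have representatives supported in
$\Sigma_{\bar e}$. Moreover, $\alpha^2$ preserves the circle
$\partial\Sigma_e$.

\vspace{0.1cm}\noindent
{\em Relations 3.} For a standard chain, Lemma~\ref{geom}(3) gives
$\pi_{u_iu_{i+1}}=\iota_U(\sigma_i)$ and $t_{u_i}=\iota_U(\tau_i)$. So
(\ref{fb1})--(\ref{fb3}) hold for standard chains, and by transitivity for all
chains. Apply Lemma~\ref{dict}(i).

\vspace{0.1cm}\noindent
{\em Relations 4(a) and 5} take place in $S_0$. The orientation preserving
isometries of $S_0$ form the symmetric group of its three boundary circles.
One of them is $\beta$; let $\eta$ be the one which exchanges the circles $1$
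and $2$. Let $h_i$ be the right half twist supported in a collar of the circle
$i$, which turns that circle through $180^\circ$. The $h_i$ commute, the
isometries permute them by conjugation, and their squares are $t_1,t_2,t$.

To exchange the holes of $D_2$ without rotating them, one turns the whole disk
counterclockwise through $180^\circ$ and then turns each boundary circle back.
In other words, $\pi=\eta\,h_1^{-1}h_2^{-1}h_3$. Since $\beta\eta$ is the
involution which exchanges the circles $1$ and $3$, we get
\begin{align*}
\pi^2&=(h_2^{-1}h_1^{-1}h_3)(h_1^{-1}h_2^{-1}h_3)=t\,t_2^{-1}t_1^{-1},\\
(\beta\pi)^2&=(h_3^{-1}h_2^{-1}h_1)(h_1^{-1}h_2^{-1}h_3)=t_2^{-1}.
\end{align*}

\noindent
{\em Relations 4(b).} We check (\ref{split2}) for the standard chain $(e,c)$.
Draw the complement of $\Sigma_d$, with its ends filled in, as a round disk.
The seams lie on the real axis, and the smaller branches are nested round disks
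centered on it. The map $\pi_{ec}^{\eps}$ exchanges the disks $e$ and $c$
without rotating them, so the disks $a,b\subset e$ travel past $c$ side by
side. The map $f^{-1}$ preserves the real axis and each half-plane, so it only
slides and resizes the disks $e,c',c''$ along the axis, back to the positions
$a,b,c$. Hence $f^{-1}\pi_{ec}^{\eps}$ is the framed braid on $(a,b,c)$ in which
the third hole passes the second and then the first, with two crossings of sign
$\eps$ and no rotation. This braid is $\sigma_1^{\eps}\sigma_2^{\eps}$, whose
image in $\B$ is $\pi_{e}^{\eps}\pi_{bc}^{\eps}$, as required.

\section{The relations define $\B$}

Let $G$ be the abstract group presented in Theorem~\ref{pres}. By
\S\ref{hold} there is a homomorphism $p:G\to\B$ which sends each generator to
the mapping class of the same name. From now on we compute in $G$.

For a chain $U$ of length $n$, Lemma~\ref{dict}(i) provides a homomorphism
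\[ \rho_U:\RB_n\to G,\qquad \sigma_i\mapsto\pi_{u_iu_{i+1}},\quad
\tau_i\mapsto t_{u_i}. \]
Denote its image by $R(U)$. By (\ref{equiv}) we have $gR(U)g^{-1}=R(gU)$ for
$g\in T$. Adding arcs at either end of $U$ can only enlarge $R(U)$.

\subsection{Refining a chain}

\begin{lemma}\label{refine}
Let $W$ be a refinement of $U$, and let $J=|U|$. Then $R(U)\subset F_J\,R(W)$
and $R(U)\subset R(W)\,F_J$.
\end{lemma}

\begin{proof}
Let $U^i$ be the chain obtained from $U$ by halving $u_i$. It is enough to
prove the first inclusion for $W=U^i$; the rest follows by iterating and by
taking inverses. Let $f_{ji}$ be the element of $F_J$ which sends $U^i$ to
$U^j$, and set
\[ X_{ji}=f_{ji}\,R(U^i)=R(U^j)\,f_{ji}. \]
Since $f_{kj}f_{ji}=f_{ki}$, we have $X_{kj}X_{ji}=X_{ki}$ and
$X_{ji}^{-1}=X_{ij}$.

We claim that for every $r\in R(U)$ and every $i$ there is a $j$ with
$r\in X_{ji}$. This property of $r$ passes to products, so it suffices to check
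it for the generators and their inverses. Those which do not involve $u_i$ lie
in $R(U^i)=X_{ii}$, and so does $t_{u_i}^{\pm1}$, by (\ref{split1}). Next,
(\ref{split2}) says that $\pi_{u_ku_{k+1}}^{\pm1}\in X_{k+1,k}$. Taking
inverses, we also get $\pi_{u_ku_{k+1}}^{\pm1}\in X_{k,k+1}$. The first of
these with $k=i$, and the second with $k=i-1$, cover the remaining generators.
This proves the claim, and the lemma follows because
$X_{ji}\subset F_J\,R(U^i)$.
\end{proof}

\subsection{Moving the gap}

Let $N\subset G$ be the subgroup generated by $\beta$, $\pi$ and $t$.

\begin{lemma}\label{gap}
For every non-dyadic point $\xi\in S^1$ there is a chain $V$ such that
$\xi\notin|V|$ and $N\subset T\,R(V)$.
\end{lemma}

\begin{proof}
Let $R=R(a,b)=\langle\pi,t_1,t_2\rangle$. It contains $t$, by 4(a). We show
that $N$ permutes the cosets $R$, $\beta R$, $\beta^{-1}R$. Clearly $\beta$
does. The twists $t,t_1,t_2$ lie in $R$ and are permuted by conjugation by
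$\beta$, so they fix each of the three cosets. By 4(a), so does $\pi^2$.
Finally $\pi R=R$, relation 5 gives $\pi\beta R=\beta^{-1}R$, and then
$\pi\beta^{-1}R=\pi^2\beta R=\beta R$.

It follows that $N=\langle\beta\rangle R$. Conjugating by the powers of
$\beta$, we obtain $N=\langle\beta\rangle R(V)$ for each of the chains
$V=(a,b)$, $(b,\bar e)$, $(\bar e,a)$. Their gaps are $\bar e$, $a$ and $b$,
and one of these contains $\xi$ in its interior.
\end{proof}

\subsection{The normal form and the main theorem}

\begin{proposition}\label{normal}
Every element of $G$ belongs to $T\,R(U)$ for some chain $U$.
\end{proposition}

\begin{proof}
Fix a non-dyadic point $\xi$. Let $X$ be the union of the sets $T\,R(U)$ over
all chains with $\xi\notin|U|$. Then $1\in X$ and $TX=X$. Since $T$ and $N$
generate $G$, it suffices to prove that $NX\subset X$.

Let $g\in T$ and $\xi\notin|U|$. Apply Lemma~\ref{gap} to the non-dyadic point
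$g(\xi)$, and write the resulting chain as $gV$. Then $\xi\notin|V|$, and
\[ N\,g\,R(U)\subset T\,R(gV)\,g\,R(U)=T\,R(V)\,R(U). \]
Both $|U|$ and $|V|$ lie in the open interval $S^1\setminus\{\xi\}$. After
adding arcs at their ends, we may therefore assume that $|U|=|V|=J$, with
$\xi\notin J$. Let $W$ be a common refinement of $U$ and $V$. By
Lemma~\ref{refine},
\[ T\,R(V)\,R(U)\subset T\,R(W)\,F_J=\bigcup_{f\in F_J}T\,R(f^{-1}W). \]
The right-hand side is contained in $X$, because $|f^{-1}W|=J$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{pres} and \ref{main}]
For a standard chain $U$ we have $p\circ\rho_U=\iota_U$, by
Lemma~\ref{geom}(3). Hence $p$ is onto, by Lemma~\ref{geom}(1).

Let $w\in\ker p$. By Proposition~\ref{normal}, $w=g\,\rho_U(r)$ with $g\in T$
and $r\in\RB_n$. After conjugating $w$ by an element of $T$, we may suppose
that $U$ is standard. Then $g\,\iota_U(r)=1$ in $\B$, and Lemma~\ref{geom}(2)
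gives $g=1$ and $r=1$. Thus $w=1$, and $p$ is an isomorphism.
\end{proof}

\begin{remark}
Our list of relations differs from that of \cite[Theorem 3.1]{FK}, which we
neither use nor rederive. A reader comparing the two should note that relation
6(b) appears to be misprinted in the arXiv version of \cite{FK}. With the
present conventions, its left-hand side fixes the ends of $\Sigma_b$, while its
right-hand side sends them into $\Sigma_a$.
\end{remark}

\end{document}
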